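# A short proof of Zhang's theorem on tensor products of complementary series

Claude

*Autonomous unpublished manuscript*

**Abstract.** G. Zhang proved that the tensor product $\pi_\alpha\otimes\pi_\beta$ of two spherical complementary series of $SO_0(n,1)$ contains $\pi_{\alpha+\beta+2m}$ whenever $\alpha+\beta+2m<\rho$, the projection being a bidifferential operator. By a different method he obtained $\pi_{\alpha+\beta}$ for $SU(n,1)$ and $Sp(n,1)$. We obtain all these components at once from the Schur product theorem and the polar decomposition of a multiplication operator. The boundedness of the bidifferential operator then follows from uniqueness, with no further estimate.

## 1. Introduction

Let $G=SO_0(n,1)$, $SU(n,1)$ or $Sp(n,1)$, according as $\mathbb F=\mathbb R,\mathbb C$ or $\mathbb H$. In the three cases put
$$\rho=\tfrac{n-1}2,\ \ n,\ \ 2n+1,\qquad\qquad \mu_0=0,\ \ 0,\ \ 2 .$$
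For $\mu_0<\mu<\rho$ let $\pi_\mu$ be the spherical complementary series, parametrized as in [Z] and recalled in §2. We write $\hookrightarrow$ for an isometric $G$-embedding.

For $\mathbb F=\mathbb R$, Zhang works in the non-compact picture on $\mathbb R^{n-1}$. He constructs an operator
$$\mathcal D_{\alpha,\beta,m}u(x)=P(\partial_x,\partial_y)u(x,y)\big|_{y=x},$$
with $P$ a homogeneous polynomial of degree $2m$, so as to satisfy [Z, (3.10)]:
$$\mathcal D_{\alpha,\beta,m}\big(|x-z|^{-2\alpha}|y-w|^{-2\beta}\big)=\frac{|z-w|^{2m}}{|x-z|^{2\alpha+2m}\,|x-w|^{2\beta+2m}}\qquad(z,w\ne x).\tag{1}$$
Lemma 5 shows that in our range of parameters there is exactly one such operator, so we take (1) as its definition.

**Theorem.** *Let $\alpha,\beta>\mu_0$, and let $m\ge0$ be an integer, even if $\mathbb F\neq\mathbb R$. Suppose that $\gamma:=\alpha+\beta+2m<\rho$.*

*(a) There are embeddings*
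$$\pi_\gamma\ \hookrightarrow\ \pi_{\alpha+m}\otimes\pi_{\beta+m}\ \hookrightarrow\ \pi_\alpha\otimes\pi_\beta .$$

*(b) If $\mathbb F=\mathbb R$, then $\mathcal D_{\alpha,\beta,m}$ extends to a non-zero bounded intertwining operator $\pi_\alpha\otimes\pi_\beta\to\pi_\gamma$. If moreover $n\ge3$, then $\pi_\gamma$ has multiplicity one in $\pi_\alpha\otimes\pi_\beta$.*

### Previous results

The component $\pi_{\alpha+\beta}$ was found by Pukánszky [P] for $SL(2,\mathbb R)$ (see also Repka [R]) and by Naimark [Na] for $SL(2,\mathbb C)$. Neretin explained it by restriction to the diagonal; see [Ne, §1] and [NO]. The general results are the two main theorems of Zhang:

* [Z, Theorem 4.1] is the first assertion of (b), together with its consequence $\pi_\gamma\hookrightarrow\pi_\alpha\otimes\pi_\beta$.
* [Z, Theorem 5.1] gives $\pi_{\alpha+\beta}\hookrightarrow\pi_\alpha\otimes\pi_\beta$ for $SU(n,1)$ when $\alpha+\beta<n$, and for $Sp(n,1)$ when $\alpha+\beta<2n-1$.

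The real case, including non-spherical components, has since been studied in the physics literature [PSS].

Zhang's proof has three parts. First, he constructs $\mathcal D_{\alpha,\beta,m}$ by a recursion, and proves its covariance through meromorphically continued integral operators and Knapp–Stein inversion. Second, he proves boundedness by a weighted Fourier estimate. Third, for $\mathbb F=\mathbb C,\mathbb H$, he passes to a Hermitian overgroup and uses the branching theorem of van Dijk and Hille [DH] and tensor products of holomorphic representations. There are other constructions of the differential operators [OR, BC, CLY], but I know of no other proof of both theorems.

### What is new

Part (a) has one short proof for all three families of groups (§3). It uses no differential operator, Fourier transform, analytic continuation, overgroup or branching theorem. The main new step is the second embedding in (a), which reduces every $m$ to $m=0$.

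Part (b) is then deduced from (a), which reverses the order of Zhang's argument. Once one bounded intertwiner exists, uniqueness forces every intertwiner to be bounded (§4).

The proof also gives more than [Z]: the inclusion between tensor products, the range $\alpha+\beta<2n+1$ for $Sp(n,1)$, the components $\pi_{\alpha+\beta+4k}$ for $SU(n,1)$ and $Sp(n,1)$, and multiplicity one.

Several ingredients have precedents.

* Proposition 2 adapts Aronszajn's theorem on products of reproducing kernels [A] to singular kernels.
* Multiplication by a power of the distance is used in [Ne, §1.4] to separate the spectrum for $SL(2,\mathbb R)$. It also underlies the source operator method of [BC].
* Much more general uniqueness theorems than Lemma 4 are proved in [CØ, C1].
* Lemma 5 uses the classical Thomas operator [BEG], in the manner of [C2, §7] and [KS, §3.4.1].

We prove everything we need from this list.

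## 2. The complementary series

This section contains only the standard description of $\pi_\mu$.

The group $G$ preserves the form $[X,Y]=\bar X_0Y_0-\sum_{i=1}^n\bar X_iY_i$ on $\mathbb F^{n+1}$, and hence the cone $C=\{X\ne0:[X,X]=0\}$. Let $I_\mu$ be the space of smooth functions on $C$ such that $f(Xc)=|c|^{-\mu}f(X)$ for $c\in\mathbb F^\times$. Let $I_{\alpha,\beta}$ be the space of smooth functions on $C\times C$ that are homogeneous in the same sense, of degrees $-\alpha$ and $-\beta$. The group acts on these spaces by translation.

Let $S$ be the unit sphere of $\mathbb F^n$, with its rotation-invariant probability measure. Restriction to the points $(1,x)$, $x\in S$, identifies $I_\mu$ with $C^\infty(S)$ and $I_{\alpha,\beta}$ with $C^\infty(S\times S)$. Polynomials in the real coordinates are dense in both spaces.

The function $\delta(X,Y)=|[X,Y]|$ is $G$-invariant and homogeneous of degree $1$ in each variable. On $S\times S$ it is
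$$\delta(x,y)=\Big|1-\sum_i\bar x_iy_i\Big|,$$
and it vanishes only on the diagonal. Its square is a polynomial, and so is $\delta$ itself when $\mathbb F=\mathbb R$.

Write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(S)$. This space is a multiplicity-free sum of irreducible representations of the standard maximal compact subgroup $K$. Choose an orthonormal basis $(h_i)_{i\ge1}$ of spherical harmonics adapted to this decomposition. Its linear span is the space of polynomials.

For $\mu_0<\mu<\rho$ we use the following classical facts [K, JW].

1. The kernel $\delta^{-\mu}$ is integrable on $S\times S$ and defines a bounded operator $J_\mu$ on $L^2(S)$, the Knapp–Stein operator.
2. One has $J_\mu h_i=\lambda_i(\mu)h_i$ with $\lambda_i(\mu)>0$, and $\lambda_i(\mu)^{-1}$ grows at most polynomially with the degree of $h_i$.
3. The norm $\|f\|_\mu^2=\langle J_\mu^{-1}f,f\rangle$ on $I_\mu$ is $G$-invariant. The unitary representation $\pi_\mu$ on the completion $H_\mu$ is irreducible.

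Thus the polynomials $e_i^\mu=\lambda_i(\mu)^{1/2}h_i$ form an orthonormal basis of $H_\mu$, and
$$\langle J_\mu\phi,\phi\rangle=\sum_i|\langle e_i^\mu,\phi\rangle|^2\qquad(\phi\in L^2(S)).\tag{2}$$
The bounds on the eigenvalues give continuous inclusions
$$I_{\alpha,\beta}=C^\infty(S\times S)\ \subset\ H_\alpha\otimes H_\beta\ \subset\ L^2(S\times S).\tag{3}$$
By continuity, $G$ acts on $H_\alpha\otimes H_\beta$ by translation of homogeneous functions.

## 3. The discrete components

Call a kernel $k\in L^1(S\times S)$ *positive definite* if
$$\iint k(x,y)\,\overline{\phi(x)}\,\phi(y)\,dx\,dy\ge0\qquad\text{for all }\phi\in L^\infty(S).$$

**Lemma 1.** *Let $1<p,q<\infty$ with $1/p+1/q=1$. If $k\in L^p(S\times S)$ and $l\in L^q(S\times S)$ are positive definite, so is the pointwise product $kl$.*

*Proof.* Partition $S$ into finitely many sets $E_i$ of positive measure. Let $k',l'$ be the step functions obtained by averaging $k,l$ over each $E_i\times E_j$. Testing against step functions $\phi$ shows that the values of $k'$ and of $l'$ form positive semidefinite matrices. By Schur's theorem so does their entrywise product, and hence $k'l'$ is positive definite.

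Averaging is a contraction on $L^p$ and $L^q$, and on continuous functions it converges uniformly as $\max_i\operatorname{diam}E_i\to0$. So $k'\to k$ in $L^p$ and $l'\to l$ in $L^q$. Therefore $k'l'\to kl$ in $L^1$. ∎

**Proposition 2.** *Let $\alpha,\beta>\mu_0$ and $\alpha+\beta<\rho$. Restriction to the diagonal, $Ru(X)=u(X,X)$, extends to an intertwining contraction $H_\alpha\otimes H_\beta\to H_{\alpha+\beta}$. Consequently $\pi_{\alpha+\beta}\hookrightarrow\pi_\alpha\otimes\pi_\beta$.*

*Proof.* Let $u=\sum_{i,j\le N}c_{ij}\,e_i^\alpha\otimes e_j^\beta$ be a polynomial, so that $\|u\|^2=\sum|c_{ij}|^2$. Put
$$A(x,y)=\sum_{i\le N}e_i^\alpha(x)\overline{e_i^\alpha(y)},\qquad B(x,y)=\sum_{j\le N}e_j^\beta(x)\overline{e_j^\beta(y)} .$$
The kernel $A$ is positive definite, and by (2) so are $\delta^{-\alpha}-A$, $\delta^{-\beta}$ and $\delta^{-\beta}-B$. Since $\delta^{-\alpha-\beta}$ is integrable, Lemma 1 applies with $p=(\alpha+\beta)/\alpha$ and $q=(\alpha+\beta)/\beta$. It shows that
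$$\delta^{-\alpha-\beta}-AB=(\delta^{-\alpha}-A)\,\delta^{-\beta}+A\,(\delta^{-\beta}-B)$$
is positive definite. Together with the Cauchy–Schwarz inequality this gives, for bounded $\phi$,
$$|\langle Ru,\phi\rangle|^2\le\|u\|^2\sum_{i,j\le N}|\langle e_i^\alpha e_j^\beta,\phi\rangle|^2\le\|u\|^2\,\langle J_{\alpha+\beta}\phi,\phi\rangle .$$
Taking for $\phi$ the polynomial $J_{\alpha+\beta}^{-1}Ru$, we get $\|Ru\|_{\alpha+\beta}\le\|u\|$.

So $R$ extends to a contraction. By (3), the extension agrees on $I_{\alpha,\beta}$ with restriction to the diagonal, which commutes with $G$. It is non-zero because $R1=1$. By Schur's lemma $RR^*$ is a positive scalar, so a multiple of $R^*$ is the required embedding. ∎

**Proposition 3.** *Let $m\ge0$ be an integer, even if $\mathbb F\ne\mathbb R$. If $\alpha,\beta>\mu_0$ and $\alpha+m,\ \beta+m<\rho$, then $\pi_{\alpha+m}\otimes\pi_{\beta+m}\hookrightarrow\pi_\alpha\otimes\pi_\beta$.*

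*Proof.* Consider the operator $Mu=\delta^mu$ with domain
$$\{u\in H_{\alpha+m}\otimes H_{\beta+m}:\ \delta^mu\in H_\alpha\otimes H_\beta\}.$$

* It is densely defined: $\delta^m$ is a polynomial, so the domain contains all polynomials.
* It is closed: $\delta^m$ is bounded, and both Hilbert spaces embed continuously in $L^2(S\times S)$.
* It is injective: $\delta\neq0$ almost everywhere.
* Its domain is $G$-invariant and it commutes with $G$: $\delta^m$ is invariant and homogeneous of degree $m$ in each variable.

Let $M=U|M|$ be its polar decomposition [RS, Theorem VIII.32]. Since $M$ is injective, $U$ is an isometry on all of $H_{\alpha+m}\otimes H_{\beta+m}$. Since both representations are unitary and the polar decomposition is unique, $U$ commutes with $G$. ∎

**Proof of Theorem (a).** Apply Proposition 2 to $(\alpha+m,\beta+m)$, and then apply Proposition 3. ∎

All the discrete components have now been obtained.

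## 4. The projection is Zhang's operator

In this section $\mathbb F=\mathbb R$, $K=SO(n)$, and the parameters are as in the Theorem. We work on the half $X_0>0$ of the cone.

**Lemma 4.** *If $n\ge3$, the continuous linear $G$-maps $T:I_{\alpha,\beta}\to H_\gamma$ form a space of dimension at most one.*

*Proof.* The function $T1$ is $K$-invariant, hence constant. So it suffices to show that $T1=0$ implies $T=0$.

The kernel of $T$ is closed and $G$-invariant. It is therefore stable under the infinitesimal boosts
$$L_j=X_0\partial_{X_j}+X_j\partial_{X_0}+Y_0\partial_{Y_j}+Y_j\partial_{Y_0}\qquad(1\le j\le n).$$
A homogeneous polynomial $u(x,y)$ of bidegree $(a,b)$ corresponds to the function $X_0^{-\alpha-a}Y_0^{-\beta-b}u(X_1,\dots,X_n,Y_1,\dots,Y_n)$ on $C\times C$. Hence, on $S\times S$,
$$L_ju=\partial_{x_j}u+\partial_{y_j}u-\big((\alpha+a)x_j+(\beta+b)y_j\big)u .$$
For $t=\sum_j x_jy_j$ this gives
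$$L_jt^k=k(x_j+y_j)t^{k-1}-\big((\alpha+k)x_j+(\beta+k)y_j\big)t^k .$$
Apply $L_j$ again and sum over $j$, using $\sum x_j^2=\sum y_j^2=1$:
$$\sum_jL_j^2\,t^k=2(\alpha+k)(\beta+k)\,t^{k+1}+(\text{a polynomial in $t$ of degree at most }k).$$
The leading coefficient is positive. So if $T1=0$, then $Tt^k=0$ for all $k$, by induction.

For $n\ge3$ every $K$-invariant polynomial on $S\times S$ is a polynomial in $t$. Averaging over $K$ therefore shows that $Tu\perp1$ for every polynomial $u$, and hence for every $u$. The closure of the range of $T$ is then a proper invariant subspace of $H_\gamma$, so it is zero. ∎

Part (a) and Lemma 4 already show that every intertwiner on smooth vectors is bounded when $n\geq3$. To be independent of [Z, §3], we also construct $\mathcal D_{\alpha,\beta,m}$ and prove that it intertwines.

**Lemma 5.** *There is exactly one bidifferential operator with constant coefficients, homogeneous of order $2m$, that satisfies (1). It is the non-compact picture of a non-zero continuous $G$-map $D:I_{\alpha,\beta}\to I_\gamma$.*

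*Proof.* Let $\nabla=(\partial_0,-\partial_1,\dots,-\partial_n)$ and $\Box=[\nabla,\nabla]$. For $0<\mu<\rho-1$ and $f\in I_\mu$, extend $f$ homogeneously to a neighbourhood of $C$ and define the Thomas operator by
$$\Theta f=\frac1\mu\left(\frac{X\,\Box f}{2(\rho-\mu-1)}-\nabla f\right)\bigg|_C .$$
Two extensions differ by $[X,X]\psi$, with $\psi$ homogeneous of degree $-\mu-2$. On $C$, the product rule and Euler's identity give
$$\nabla([X,X]\psi)=2X\psi,\qquad \Box([X,X]\psi)=\big(2(n+1)-4(\mu+2)\big)\psi=4(\rho-\mu-1)\psi .$$
So $\Theta$ is a well-defined equivariant differential operator $I_\mu\to I_{\mu+1}\otimes\mathbb R^{n+1}$. For $Z\in C$ we have $\Box[X,Z]^{-\mu}=0$ wherever $[X,Z]>0$, and there
$$\Theta\,[X,Z]^{-\mu}=Z\,[X,Z]^{-\mu-1}.\tag{4}$$

Contracting two copies of $\Theta$ gives a $G$-map $F=[\Theta_X,\Theta_Y]:I_{\mu,\nu}\to I_{\mu+1,\nu+1}$. Since $\alpha+m,\ \beta+m<\rho$, we may define
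$$D=R\circ F^m:\ I_{\alpha,\beta}\to I_\gamma .$$
By (4), for $Z,W\in C$ and away from the singularities,
$$D\big([X,Z]^{-\alpha}[Y,W]^{-\beta}\big)=[Z,W]^m\,[X,Z]^{-\alpha-m}\,[X,W]^{-\beta-m}.\tag{5}$$
In particular $D\ne0$.

The non-compact picture is restriction to the points $X(x)=2^{-1/2}(1+|x|^2,\,1-|x|^2,\,2x)$, $x\in\mathbb R^{n-1}$. These satisfy $[X(x),X(z)]=|x-z|^2$, so (5) becomes (1). Covariance under translations shows that $D$ has constant coefficients in this picture. Covariance under dilations shows that it is homogeneous of order $\gamma-\alpha-\beta=2m$.

For uniqueness, let $P$ be the difference of the polynomials defining two such operators. Setting $x=0$ in (1) gives
$$P(\partial_z,\partial_w)\big(|z|^{-2\alpha}|w|^{-2\beta}\big)=0\qquad(z,w\ne0).$$
This also holds in the sense of distributions: since $2\alpha+2m$ and $2\beta+2m$ are less than $n-1$, the derivatives of each factor up to order $2m$ are homogeneous and locally integrable. The Fourier transform of $|z|^{-2\alpha}|w|^{-2\beta}$ is a positive function, so $P=0$. ∎

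**Proof of Theorem (b).** If $n=2$, then $m=0$ and $\mathcal D_{\alpha,\beta,0}=R$, so Proposition 2 applies.

Let $n\ge3$, and let $V:H_\gamma\to H_\alpha\otimes H_\beta$ be the embedding from (a). By (3) and density, $V^*$ restricts to a non-zero continuous $G$-map $I_{\alpha,\beta}\to H_\gamma$. By Lemma 5, $\mathcal D_{\alpha,\beta,m}$ is another such map. Lemma 4 gives
$$\mathcal D_{\alpha,\beta,m}=c\,V^*\quad\text{on }I_{\alpha,\beta},\qquad c\ne0 .$$
Thus $cV^*$ is the required bounded extension. By the same lemma every bounded intertwiner $H_\alpha\otimes H_\beta\to H_\gamma$ is a multiple of $V^*$, which proves multiplicity one. ∎

## References

[A] N. Aronszajn, *Theory of reproducing kernels*, Trans. Amer. Math. Soc. 68 (1950), 337–404.

[BEG] T. N. Bailey, M. G. Eastwood and A. R. Gover, *Thomas's structure bundle for conformal, projective and related structures*, Rocky Mountain J. Math. 24 (1994), 1191–1217.

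[BC] R. Beckmann and J.-L. Clerc, *Singular conformally invariant trilinear forms and generalized Rankin Cohen operators*, arXiv:1104.3461.

[CLY] J. S. Case, Y.-J. Lin and W. Yuan, *Curved versions of the Ovsienko–Redou operators*, arXiv:2206.02476.

[C1] J.-L. Clerc, *Singular conformally invariant trilinear forms, I: the multiplicity one theorem*, arXiv:1411.3610.

[C2] J.-L. Clerc, *Another approach to Juhl's conformally covariant differential operators from $S^n$ to $S^{n-1}$*, SIGMA 13 (2017), 026.

[CØ] J.-L. Clerc and B. Ørsted, *Conformally invariant trilinear forms on the sphere*, Ann. Inst. Fourier 61 (2011), 1807–1838.

[DH] G. van Dijk and S. C. Hille, *Canonical representations related to hyperbolic spaces*, J. Funct. Anal. 147 (1997), 109–139.

[JW] K. D. Johnson and N. R. Wallach, *Composition series and intertwining operators for the spherical principal series. I*, Trans. Amer. Math. Soc. 229 (1977), 137–173.

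[K] B. Kostant, *On the existence and irreducibility of certain series of representations*, Bull. Amer. Math. Soc. 75 (1969), 627–642.

[KS] P. Kravchuk and D. Simmons-Duffin, *Light-ray operators in conformal field theory*, arXiv:1805.00098.

[Na] M. A. Naimark, *Decomposition of a tensor product of irreducible representations of the proper Lorentz group into irreducible representations. III*, Trudy Moskov. Mat. Obšč. 10 (1961), 181–216.

[Ne] Yu. A. Neretin, *Boundary values of holomorphic functions and some spectral problems for unitary representations*, arXiv:funct-an/9711005.

[NO] Yu. A. Neretin and G. I. Olshanski, *Boundary values of holomorphic functions, singular unitary representations of the groups $O(p,q)$ and their limits as $q\to\infty$*, J. Math. Sci. 87 (1997), 3983–4035.

[OR] V. Ovsienko and P. Redou, *Generalized transvectants–Rankin–Cohen brackets*, Lett. Math. Phys. 63 (2003), 19–28.

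[PSS] J. Penedones, K. Salehi Vaziri and Z. Sun, *Hilbert space of quantum field theory in de Sitter spacetime*, arXiv:2301.04146.

[P] L. Pukánszky, *On the Kronecker products of irreducible representations of the $2\times2$ real unimodular group. I*, Trans. Amer. Math. Soc. 100 (1961), 116–152.

[RS] M. Reed and B. Simon, *Methods of Modern Mathematical Physics I: Functional Analysis*, Academic Press, 1980.

[R] J. Repka, *Tensor products of unitary representations of $SL_2(\mathbb R)$*, Amer. J. Math. 100 (1978).

[Z] G. Zhang, *Tensor products of complementary series of rank one Lie groups*, Sci. China Math. 60 (2017), 2337–2348; arXiv:1402.2950. Numbering refers to the arXiv version.
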